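\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{d_{\rm TV}}
\begin{document}
\title{The Coarse-Grained KPZ Distribution and Its Distance from Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, without perturbation theory, how far a window average of the stationary one-dimensional KPZ field is from being Gaussian. For every window width $R$ and every time $T\ge1$, its skewness and its total variation distance from the Gaussian are both of exact order $(1+R/T^{2/3})^{-1/2}$. At fixed $R/T^{2/3}$ its probability density converges to a scaling function which is never Gaussian. When $R/T^{2/3}$ diverges, however slowly, the density is a Gaussian with an explicit cubic correction, and the averaged field converges to fractional Brownian motion of index $2/3$. The lower bounds follow from a general inequality for convex functionals of Gaussian noise. We compare with the free field, which gives ordinary Brownian motion.
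\end{abstract}

\maketitle

Interacting fields have anomalous fluctuations. Their averages over a finite window need not be Gaussian, and need not spread diffusively. Hochberg and P\'erez-Mercader \cite{HP} derived a Renormalization Group (RG) equation for the probability distribution function (PDF) of such an average, and from it a scaling form near a fixed point. The RG leaves the scaling function undetermined. They evaluated it to lowest order, where it is a Gaussian with the anomalous variance of fractional Brownian motion (fBM), and indicated that higher orders multiply this Gaussian by polynomials. Their main illustration was the Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ}. The size of the neglected terms, and hence the range of windows in which fBM is a correct description, was left open.

Here we settle this question for the stationary KPZ equation in one dimension with white noise. Let $N=1+R/T^{2/3}$ be the number of correlation lengths in a window of width $R$ at time $T$. We prove that the distance of the PDF from the Gaussian lies between two constant multiples of $N^{-1/2}$, for all $R$ and all $T\ge1$. We also prove the scaling form at the level of densities, and find the first polynomial correction. It follows that fBM emerges if and only if $N\to\infty$.

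Several limiting cases are known. The height at a single point has the Baik--Rains limit \cite{BCFV}, with the time covariance of an fBM of index $1/3$ \cite{FS}. The $T^{4/3}$ growth of the variance of the total current was predicted in \cite{vBKS} and proved in \cite{BQS}. Central limit theorems for wide windows hold at fixed time for flat \cite{CKNP} and wedge \cite{wedge} initial data, and for the flat KPZ fixed point \cite{CP}. Closest to us is \cite{gen}, which obtains an fBM of index $2/3$ from short-time increments of the stationary KPZ fixed point. By scaling, that is the iterated limit in which first $T\to\infty$ and then $N\to\infty$, so the index $2/3$ is not new. To our knowledge, the new points are the two-sided estimate uniform in $R$ and $T$, the density expansion, the non-Gaussian scaling functions for all finite $N$, and the fBM limit of the equation itself up to the exact threshold.

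Our argument has three parts. The KPZ height is a convex functional of the noise, and for such functionals the skewness controls the whole PDF. Decay of correlations beyond the length $T^{2/3}$ bounds the skewness from above. A general inequality bounds it from below by the mean second-order response to the noise, which Galilean invariance prevents from being small.

We begin with the general statements. Let $\omega$ be a white noise over a separable Hilbert space, with independent standard Gaussian coordinates $\zeta_1,\zeta_2,\dots$. We write $\zeta$ for a standard Gaussian variable, and $\gamma,\Gamma$ for its density and distribution function. Cumulants are denoted by $\kappa_n$, and $c,C$ are positive constants.

Call $X\in L^3$ \emph{convex} if it is an almost sure limit of convex functions of $\zeta_1,\dots,\zeta_n$ as $n\to\infty$. Equivalently, each $\E[X|\zeta_1,\dots,\zeta_k]$ is a convex function. Indeed, once the later coordinates are frozen, such a limit has a nonnegative distributional Hessian in the first $k$, and averaging preserves this. The converse is martingale convergence. In particular, window averages of convex variables with nonnegative weights are convex. The \emph{mean Hessian} $A$ of $X$ is defined by
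\begin{equation}\label{A}
\langle f,Af\rangle=\E\big[X\,(\omega(f)^2-\|f\|^2)\big]
=\partial_\epsilon^2\,\E X(\omega+\epsilon f)\big|_{\epsilon=0}.
\end{equation}
It is the kernel of the second Wiener chaos of $X$, so $\Var X\ge\frac12\tr A^2$. For convex $X$ we have $A\ge0$.

\medskip\noindent\textbf{Proposition.} {\it Let $X$ be convex.

(i) $X$ has the law of $g(\zeta)$ for a convex nondecreasing function $g$.

(ii) $\kappa_3(X)\ge\frac14\tr A^3$.

(iii) If $\E X=0$ and $\E X^2=1$, then $\TV(X,\zeta)\le C\kappa_3(X)$ with a universal $C$.}
\medskip

Part (i) is a known consequence of Ehrhard's inequality \cite{Ehr,PV}. It is also known that $\kappa_3\ge0$ and that, in finite dimension, only affine convex functions are Gaussian \cite{sign}. We need the dimension-free quantitative forms (ii) and (iii).

\emph{Proof of (i).} In finite dimension, $\{X\le(x+y)/2\}$ contains the Minkowski average of $\{X\le x\}$ and $\{X\le y\}$. Ehrhard's inequality then says that the quantile function of $X$, composed with $\Gamma$, is convex. This property passes to limits in law.

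\emph{Proof of (ii).} Both sides are continuous in $L^3$. By conditioning, Lipschitz approximation and mollification we may take $X=u(w_1)$ with mean zero. Here $w$ is a Brownian motion in $\R^n$, and $u$ is smooth and convex with bounded derivatives. Let $M_s,v_s,H_s$ be the conditional expectations of $u(w_1),\nabla u(w_1),\nabla^2u(w_1)$ given $w$ up to time $s$. It\^o's formula gives $\E X^3=3\int_0^1\E[M_s|v_s|^2]\,ds$. As a function of $w_s$, $|v_s|^2$ has gradient $2H_sv_s$. The Clark--Ocone formula therefore gives $\E[M_s|v_s|^2]=2\int_0^s\E\langle v_r,H_1v_s\rangle\,dr$, and so
\begin{equation}\label{k3}
\kappa_3(X)=3\,\E\langle V,H_1V\rangle,\qquad V=\int_0^1v_s\,ds .
\end{equation}

Let $\beta=\int_0^1(w_s-sw_1)\,ds$. This vector is independent of $w_1$. Its covariance is $I/12$, and its covariance with $w_s$ is $\frac12s(1-s)I$. Since $\E H_1=A$, we have $\E\langle A\beta,H_1A\beta\rangle=\frac1{12}\tr A^3$. Gaussian integration by parts in $\beta$ gives
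\[
\E\langle V,H_1A\beta\rangle=\int_0^1\frac{s(1-s)}2\,\E\tr(H_s^2A)\,ds\ge\frac1{12}\tr A^3 ,
\]
because $\E H_s^2\ge A^2$ and $A\ge0$. Expanding $\E\langle V-A\beta,H_1(V-A\beta)\rangle\ge0$ yields $\E\langle V,H_1V\rangle\ge\frac1{12}\tr A^3$. With (\ref{k3}) this proves (ii).

\emph{Proof of (iii).} Total variation is lower semicontinuous under convergence in law. So by (i) we may take $X=g(\zeta)$, where $g$ is smooth and convex with bounded derivatives and $g'>0$. Put
\[
a=g'(0),\qquad \delta=\E g''(\zeta),\qquad \rho(z)=g(z)-g(0)-az\ge0,\qquad \kappa=\kappa_3(X).
\]
We have $\delta=\E[(\zeta^2-1)g]\le\sqrt2$ and $a\le2\E g'=2\E[\zeta g]\le2$. Writing $\rho$ and $\rho'$ as integrals of $g''$ gives
\begin{equation}\label{rho}
-g(0)=\E\rho\le\delta,\qquad \E|\rho'|\le2\delta .
\end{equation}

We first compare $\delta$ with $\kappa$. In (\ref{k3}) with $n=1$,
\[
\E[V|w_1=z]=\int_0^1\E g'\big(sz+\sqrt{1-s^2}\,\zeta\big)\,ds\ge\tfrac12\,g'(\min(z,0)).
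\]
For $y<0$ we have $\int_y^0g'^2g''=\frac13(a^3-g'(y)^3)\ge\frac13a^2\int_y^0g''$. We integrate this against $\gamma'(y)\ge0$ and apply Jensen's inequality in (\ref{k3}), obtaining
\begin{equation}\label{delta}
\kappa\ge\tfrac34\int g'(\min(z,0))^2g''(z)\gamma(z)\,dz\ge\tfrac14a^2\delta .
\end{equation}

Next, with $\bar\rho=\rho-\E\rho$, integration by parts in $X=a\zeta+\bar\rho$ gives
\[
1=a^2+2a\E\rho'+\E\bar\rho^2,\qquad \kappa=3a^2\delta+6a\E[\bar\rho\rho']+\E\bar\rho^3 .
\]
As $\rho'\ge-a$, the second identity and (\ref{rho}) imply $\E\bar\rho^3\le\kappa+C\delta$. As $\rho\ge0$, we have $\rho^3\le4\bar\rho^3+12(\E\rho)^3$ and $\rho^2\le\rho+\rho^3$. Thus $\E\rho^2\le C(\kappa+\delta)$, and the first identity gives $|a^2-1|\le C(\kappa+\delta)$. By (ii), $\delta^3\le4\kappa$. We may assume that $\kappa$ is below a small constant, since otherwise (iii) is trivial. Then $a\ge\frac12$, and (\ref{delta}) shows that $\delta$, $|g(0)|$ and $|a-1|$ are $O(\kappa)$. Hence $\TV(g(0)+a\zeta,\zeta)\le C\kappa$.

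Finally, with $\hat\rho=\rho/a$, a change of variables gives
\[
\TV(X,g(0)+a\zeta)=\int\big[\gamma(z)-\gamma(z+\hat\rho)(1+\hat\rho')\big]_+dz .
\]
For $z>0$ the integrand is at most $(1+z)\hat\rho\gamma$. For $z<0$ it is at most $|\hat\rho'|\gamma$, because $z\le z+\hat\rho\le0$. The integral is therefore at most $\E\hat\rho+\E|\hat\rho'|\le C\kappa$. \hfill$\square$

\medskip
We now apply these results to the growth equation
\begin{equation}\label{kpz}
\partial_th=\tfrac12\partial_x^2h+\tfrac\lambda2(\partial_xh)^2+\xi,\qquad h(0,x)=B(x),
\end{equation}
where $\xi$ is space-time white noise and $B$ is an independent two-sided Brownian motion. Averages of the initial profile are exactly Gaussian, so we subtract it and study what the dynamics adds:
\begin{equation}\label{phi}
\phi(t,x)=h(t,x)-h(0,x)-\E h(t,0).
\end{equation}
Fix a bounded window $W\ge0$ with $\int W=1$, and a probability measure $\mu$ on $(0,1]$. With $W_R(x)=R^{-1}W(x/R)$, define
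\begin{equation}\label{window}
\phi_R(t)=\int W_R(x)\,\phi(t,x)\,dx,\qquad \phi_{R,T}=\int\phi_R(uT)\,\mu(du).
\end{equation}
Top-hat and Gaussian spatial windows are both allowed. Uniform $\mu$ gives the time window of \cite{HP}, and $\mu=\delta_1$ gives a sharp time.

\medskip
Example (i). For the free field, $\lambda=0$, $\phi$ is linear in the noise. Thus $A=0$ and every window average is Gaussian. Each Fourier mode is a stationary Ornstein--Uhlenbeck process, so $\phi_R$ has stationary increments and
\[
\Var\phi_R(t)=\int\frac{dk}{2\pi}\,|\hat W(Rk)|^2\,\frac{2(1-e^{-k^2t/2})}{k^2}\sim\frac{t\,\|W\|_2^2}{R}\qquad(R/\sqrt t\to\infty).
\]
A wide window therefore sees ordinary Brownian motion.

\medskip
Example (ii). Any $\lambda\ne0$ reduces to $\lambda=1$ by rescaling and a change of sign. We take the Hopf--Cole solution $e^{h(t,x)}=\int Z(t,x|0,y)e^{B(y)}dy$, where $Z$ is the Green function of the multiplicative stochastic heat equation. Let $\sigma^2$ be the variance of $\phi_{R,T}$ and $\kappa=\kappa_3(\phi_{R,T})/\sigma^3$ its skewness. The symbol $\asymp$ denotes two-sided bounds with constants depending only on $W$ and $\mu$.

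\medskip\noindent\textbf{Theorem.} {\it Let $N=1+R/T^{2/3}$.

(a) For all $T\ge1$ and $R>0$, $\phi_{R,T}$ has a density $p(\varphi;R,T)$, and
\begin{equation}\label{main}
\sigma^2\asymp T^{2/3}/N,\qquad \kappa\asymp\TV(\phi_{R,T}/\sigma,\zeta)\asymp N^{-1/2}.
\end{equation}

(b) As $N\to\infty$, uniformly in $T\ge1$ and locally uniformly in $x$,
\begin{equation}\label{edge}
\sigma\,p(\sigma x;R,T)=\gamma(x)\Big[1+\frac\kappa6(x^3-3x)+o(\kappa)\Big].
\end{equation}

(c) Let $\mu=\delta_1$, $T\to\infty$ and $R/T^{2/3}\to r\in[0,\infty)$. Then
\begin{equation}\label{scal}
T^{1/3}p(T^{1/3}\varphi;R,T)\to F_r(\varphi)\quad\mbox{in }L^1(d\varphi).
\end{equation}
The density $F_r$ depends only on $r$ and $W$. Its skewness is of exact order $(1+r)^{-1/2}$, so it is never Gaussian.

(d) Let $T\to\infty$. If $R/T^{2/3}\to\infty$, then in law in $C[0,1]$
\begin{equation}\label{fbm}
R^{1/2}T^{-2/3}\phi_R(T\,\cdot)\Longrightarrow\sigma_*\|W\|_2\,{\cal B}_{2/3},
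\end{equation}
where ${\cal B}_{2/3}$ is standard fBM of index $2/3$ and $\sigma_*>0$ is given by (\ref{sigma}) below. Otherwise, no affine normalization of $\phi_R(T)$ converges to a nondegenerate Gaussian.}
\medskip

The proof uses four known facts.

(K1) \cite{AKQ,AJRS} $Z$ is positive and continuous, is totally positive in $(x,y)$, and satisfies the Chapman--Kolmogorov equation. It is independent over disjoint time intervals, and its law is invariant under translations and reflection. As processes in $y$,
\begin{equation}\label{shear}
e^{\theta y}Z(t,0|0,y)\stackrel{d}{=}e^{\theta^2t/2}Z(t,\theta t|0,y).
\end{equation}
The polymer measure $Q_{t,x}$ is the law of a continuous Markov path $(b_s)_{s\le t}$ with $b_0=x$. Its transition density from $z$ at time $s$ to $y$ at time $s+\tau$ is
\[
Z(t-s,z|t-s-\tau,y)\,e^{h(t-s-\tau,y)-h(t-s,z)} .
\]

(K2) \cite{BG} For each $(s,y)$, the field $h(s+\cdot,y+\cdot)-h(s,y)$ has the law of $h$. Hence $\phi$ is stationary in $x$, and $\phi_R$ has stationary increments in $t$.

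(K3) For every $p<\infty$, $\|\phi(t,x)\|_p\le C_p\max(1,t^{1/3})$. For $t\ge1$ this follows by integrating the tail bounds in Theorems 1.13 and 1.14 of \cite{CG}. For $t<1$, use that $\phi(t,0)$ has the law of $\phi(1+t,0)-\phi(1,0)$.

(K4) Let $\mathfrak h(t,x)=\max_y[B(y)+{\cal L}(0,y;t,x)]$ be the stationary KPZ fixed point. Here ${\cal L}$ is the directed landscape \cite{DOV} in the units of (\ref{kpz}), independent of $B$. Then $T^{-1/3}\phi(Tt,T^{2/3}x)$ converges in law, locally uniformly for $t>0$, to $\mathfrak h(t,x)-B(x)$ minus its mean. This is Theorem 1.8 of \cite{Wu}, applied conditionally on the rescaled initial profile, whose law does not depend on $T$. Moments converge by (K3).

\medskip
\emph{Convexity.} Here $\omega=(\xi,B')$. For a bounded square-integrable test function $e=(e_1,e_2)$, put $a_e(b)=\int_0^te_1(t-s,b_s)\,ds+\int_x^{b_t}e_2(y)\,dy$. For every event ${\cal E}$ of paths,
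\begin{equation}\label{FK}
\E\Big[e^{\omega(e)-\|e\|^2/2}\,e^{h(t,x)-h(0,x)}Q_{t,x}({\cal E})\Big]
={\bf E}_x\Big[1_{\cal E}\,e^{a_e(b)+|b_t-x|/2}\Big],
\end{equation}
where ${\bf E}_x$ refers to Brownian motion started at $x$. For cylinder events this is the Feynman--Kac formula for the heat equation with potential $e_1$. It extends to all events because both sides are measures in ${\cal E}$.

Choose a basis of bounded functions, with associated functionals $a_i$. By (\ref{FK}),
\[
\E\big[e^{h(t,x)-h(0,x)}\big|\zeta_1,\dots,\zeta_n\big]
={\bf E}_x\exp\Big(\tfrac12|b_t-x|+\sum_{i\le n}\big(\zeta_ia_i-\tfrac12a_i^2\big)\Big).
\]
The logarithm of this is convex, and it converges almost surely to $h(t,x)-h(0,x)$. Thus $\phi(t,x)$ and $\phi_{R,T}$ are convex.

Let $f\ne0$ be continuous with compact support and let $\Psi'=f$. Under the Cameron--Martin shift $B\to B+\epsilon\Psi$,
\begin{equation}\label{hess}
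\partial_\epsilon^2\phi(t,x)=\Var_{Q_{t,x}}\Psi(b_t)>0 .
\end{equation}
Given the noise orthogonal to $f$, $\phi_{R,T}$ is therefore a strictly convex function of one Gaussian variable, and so has no atoms. By Proposition (i), the distribution function of $\phi_{R,T}/\sigma$ is $\Gamma(G(x))$ on the interior of its support, with $G=g^{-1}$ concave. Its density is
\begin{equation}\label{dens}
\sigma\,p(\sigma x;R,T)=\gamma(G(x))\,G'(x),
\end{equation}
where we take the right derivative.

\medskip
\emph{Wandering of the polymer.} Put $\ell(t)=\max(t^{1/2},t^{2/3})$. Let $Y=b_\tau$ be the endpoint under $Q=Q_{\tau,0}$. We use the Galilean symmetry (\ref{shear}) in the spirit of \cite{BQS}. For $y>0$ and $\theta=y/\tau$, Markov's inequality gives
\[
Q(Y>y)\le e^{-y^2/2\tau+U},\qquad U=\log Q(e^{\theta Y})-\theta^2\tau/2 .
\]
By (\ref{shear}), $U+h(\tau,0)$ has the law of $h(\tau,y)$. So (K3) gives $\|U\|_k\le C_k[\max(1,\tau^{1/3})+y^{1/2}]$. We split according to whether $U>y^2/4\tau$, and note that $\tau\max(1,\tau^{1/3})=\ell(\tau)^2$ and $\tau\le\ell(\tau)^{3/2}$. For every $k$ we obtain
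\begin{equation}\label{end}
\E\,Q(|Y|>y)\le C_k\big(\ell(\tau)/y\big)^k .
\end{equation}

To control the whole path we use dyadic chaining, as in \cite{BSS}. Let $q=Q_{t,x}(\sup_s|b_s-x|>L)$. Put $\tau_j=2^{-j}t$ and $L_j=(1-2^{-1/4})2^{-j/4}L$ for $j\ge0$, so that $\sum L_j=L$. If the path leaves $[x-L,x+L]$, some dyadic increment of duration $\tau_j$ exceeds $L_j$ in size. Take the smallest such $j$ and the first such increment. That increment starts inside $[x-L,x+L]$.

By total positivity, the transition kernels are stochastically increasing in the starting point. We may thus replace the starting point by a neighbouring point of a grid of mesh $L_j/2$, at the cost of replacing $L_j$ by $L_j/2$. There are $2^j$ starting times and $O(2^{j/4})$ grid points. By (K2), (\ref{end}) applies to each of them, and $\ell(\tau_j)\le2^{-j/2}\ell(t)$. Hence, for $k>5$,
\begin{equation}\label{exit}
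\E q\le C_k\sum_{j\ge0}2^{5j/4}\big(2^{-j/4}\ell(t)/L\big)^k\le C_k'\big(\ell(t)/L\big)^k .
\end{equation}

\medskip
\emph{Upper bounds on cumulants.} In this step $T>0$ is arbitrary. Write $\ell=\ell(T)$, $M=\max(1,T^{1/3})$ and $N=1+R/\ell$, which agrees with the earlier $N$ when $T\ge1$. Let $\phi^{[L]}(t,x)$ be the conditional expectation of $\phi(t,x)$ given $\xi$ and $B'$ in the spatial strip $[x-L,x+L]$. We claim that for $t\le T$ and all $p,k$,
\begin{equation}\label{loc}
\|\phi(t,x)-\phi^{[L]}(t,x)\|_p\le C_{p,k}\,M\,(1+L/\ell)^{-k}.
\end{equation}

Take ${\cal E}$ in (\ref{FK}) to be the event that the path stays in the strip. The right side then depends only on the restriction of $e$ to the strip. Therefore $e^{h(t,x)-h(0,x)}(1-q)$ is a function of the noise in the strip. Resample the noise outside the strip, and mark the new quantities by a tilde. On the event $\{q,\tilde q\le\frac12\}$,
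\[
|\phi-\tilde\phi|=|\log(1-q)-\log(1-\tilde q)|\le2(q+\tilde q).
\]
The complementary event has probability at most $4\E q$. H\"older's inequality and (K3) give
\[
\|\phi-\phi^{[L]}\|_p\le\|\phi-\tilde\phi\|_p\le C_pM(\E q)^{1/(2p)},
\]
and (\ref{exit}) proves (\ref{loc}).

Now take $n\ge2$ points $x_i$ of diameter $D$, and times $t_i\le T$. The points split into two groups separated by at least $D/(n-1)$. With $L=D/(2n)$, the corresponding groups of variables $\phi^{[L]}(t_i,x_i)$ are independent, so their joint cumulant vanishes. By (\ref{loc}) and H\"older's inequality,
\begin{equation}\label{clus}
|\kappa_n(\phi(t_1,x_1),\dots,\phi(t_n,x_n))|\le C_nM^n\prod_{i=2}^n(1+|x_i-x_1|/\ell)^{-2}.
\end{equation}
Each factor integrates against $W_R$ to at most $C/N$. Therefore
\begin{equation}\label{cum}
|\kappa_n(\phi_R(t_1),\dots,\phi_R(t_n))|\le C_nM^nN^{1-n},
\end{equation}
and the same bound holds for $\kappa_n(\phi_{R,T})$.

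\medskip
\emph{Lower bounds on cumulants.} Let $T\ge1$ again. Take $Q=Q_{t,0}$ and $Y=b_t$, and let $\Psi$ have a bounded continuous derivative $f$. By (\ref{shear}) and (K2), tilting the endpoint distribution by $e^{\theta Y}$ is equivalent in law to translating it by $\theta t$. The $\theta$-derivative of a tilted mean is a tilted covariance, so
\[
\E\,Q[\Psi(Y+\theta t)-\Psi(Y)]=\int_0^\theta\E\Cov_Q\big(\Psi(Y+\alpha t),Y\big)\,d\alpha .
\]
Fubini's theorem applies by (\ref{end}). Dividing by $\theta$ and letting $\theta\to0$ gives $\E\Cov_Q(\Psi(Y),Y)=t\,\E Q[f(Y)]$. The case $\Psi(y)=y$ is the familiar tilt identity $\E\Var_QY=t$ \cite{SVBO}. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{CS}
\E\Var_Q\Psi(Y)\ge t\,\big(\E Q[f(Y)]\big)^2 .
\end{equation}

By (\ref{end}) we can choose $L=K\ell$, with $K$ constant, so that $\E Q(|Y|\le L)\ge\frac12$ for all $t\le T$. Let $J_j=[jL,(j+1)L)$ and $m_j=\int_{J_j}W_R$. Let $0\le f_j\le1$ be continuous, equal to $1$ within distance $L$ of $J_j$, and zero beyond distance $2L$. We regard $f_j$ as a direction for the noise $B'$. If $A$ is the mean Hessian of $\phi_{R,T}$, then (\ref{A}), (\ref{hess}) and (\ref{CS}) give
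\[
\frac{\langle f_j,Af_j\rangle}{\|f_j\|^2}\ge\frac{T\,m_j}{20L}\int u\,\mu(du)\ge c\,T^{1/3}m_j .
\]
The $f_j$ with $j$ in a fixed class modulo $5$ are orthogonal. Since $A\ge0$, Jensen's inequality gives $\tr A^k\ge cT^{k/3}\sum_jm_j^k$ for $k=2,3$. Half of the mass of $W_R$ lies in at most $CN$ of the intervals, so $\sum_jm_j^k\ge cN^{1-k}$. By Proposition (ii),
\[
\sigma^2\ge\tfrac12\tr A^2\ge cT^{2/3}N^{-1},\qquad
\kappa_3(\phi_{R,T})\ge\tfrac14\tr A^3\ge cTN^{-2}.
\]
These match (\ref{cum}), which proves the claims on $\sigma^2$ and $\kappa$ in (\ref{main}). Proposition (iii) gives the upper bound on $\TV$.

\medskip
\emph{The cubic correction.} Let $X=\phi_{R,T}/\sigma$. All its moments are bounded, by (\ref{cum}). Suppose that $N$ is large and put $L=\ell N^{1/12}$. Define $S$ by replacing $\phi$ with $\phi^{[L]}$ in $X$. By (\ref{loc}), $\|X-S\|_4\le CN^{-2}$.

Cut the $x$-integral into blocks of length $3L$, so that $S=\sum_jS_j$. The $S_j$ are centered, and two families of them are independent if no block of one equals or adjoins a block of the other. Each block has window mass at most $CN^{-11/12}$, and $\|S_j\|_4$ is at most $CN^{1/2}$ times that mass. Hence $\sum_j\|S_j\|_4^4\le CN^{-3/4}$.

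We expand $\chi(s)=\E e^{isS}$, for bounded $s$, by the method of Stein and Tikhomirov \cite{Tik}. Fix $j$, and put $U_m=\sum_{|i-j|\le m}S_i$ and $\varepsilon_j=\sum_{|i-j|\le3}\|S_i\|_4$. Since $S_j$ is independent of $S-U_1$,
\[
\E[S_je^{isS}]=\E\big[S_j(isU_1-\tfrac12s^2U_1^2)\,e^{is(S-U_1)}\big]+O(\varepsilon_j^4).
\]
In the term with $U_1^2$, replace $S-U_1$ by $S-U_2$. In the other term, write the exponential as $e^{is(S-U_2)}[1+is(U_2-U_1)]$, and in its second part replace $S-U_2$ by $S-U_3$. Each replacement costs $O(\varepsilon_j^4)$, and all expectations now factorize. Moreover $\E e^{is(S-U_3)}=\chi+O(\varepsilon_j)$ and $\E e^{is(S-U_2)}=\chi+O(\varepsilon_j^2)$. The latter holds because $U_2$ is centered and independent of $S-U_3$.

We also have $\E[S_jS]=\E[S_jU_1]$ and $\E[S_jS^2]=\E[S_jU_1(2U_2-U_1)]$. Summing over $j$,
\[
\chi'(s)=\big(-s\,\E S^2-\tfrac i2s^2\,\E S^3\big)\chi(s)+O(N^{-3/4}).
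\]
Integrating and returning to $X$, we obtain, for bounded $s$,
\begin{equation}\label{cf}
\E e^{isX}=e^{-s^2/2}\big(1-\tfrac i6\kappa s^3\big)+O(|s|N^{-3/4}).
\end{equation}

Convexity turns (\ref{cf}) into a statement about densities. Take any sequence with $N\to\infty$, and put $v_N(x)=[\mathbb P(X\le x)-\Gamma(x)]/\kappa$. These functions are uniformly bounded, by Proposition (iii). By (\ref{cf}) and $\kappa\asymp N^{-1/2}$, their Fourier transforms converge locally uniformly to that of $-\gamma(x)(x^2-1)/6$.

Since the $v_N$ are bounded, the concave functions $u_N=(G(x)-x)/\kappa$ are eventually defined and uniformly bounded on each compact set. They are therefore precompact. If $u$ is a subsequential limit, then $v_N\to\gamma u$ boundedly along that subsequence. Testing against Schwartz functions with compactly supported Fourier transform shows that $u=-(x^2-1)/6$. By concavity, $u_N'\to-x/3$ locally uniformly as well. Substitution in (\ref{dens}) proves (b).

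Part (b) implies $\TV(X,\zeta)\ge c\kappa$ when $N$ exceeds some $N_0$. For $N\le N_0$, H\"older's inequality gives
\[
c\le\kappa\le(\E X^4+3)^{3/4}\big(2\TV(X,\zeta)\big)^{1/4}.
\]
This completes (a).

\medskip
\emph{The scaling function.} In the setting of (c), facts (K3) and (K4) show that $T^{-1/3}\phi_{R,T}$ converges in law, with all moments, to the centered version of
\[
X_r=\int W(x)\,[\mathfrak h(1,rx)-B(rx)]\,dx .
\]
By (a), $X_r$ is nondegenerate and has the stated skewness.

We check that $X_r$ has no atoms. For fixed $x$, the increments of $B(y)+{\cal L}(0,y;1,x)$ in $y$ are locally absolutely continuous with respect to a Brownian motion \cite{CH}. So the maximizer $y_*(x)$ is almost surely unique and different from $x$. It is nondecreasing in $x$ \cite{DOV}.

Let $\Psi$ range over a countable dense subset of $C_c^\infty(\R)$. The map $\epsilon\mapsto X_r(B+\epsilon\Psi)$ is convex, and its derivative at $0$ is $\int W(x)[\Psi(y_*(rx))-\Psi(rx)]\,dx$. If this vanished for every $\Psi$, the monotone map $y_*$ would preserve the image of $W(x)dx$ under $x\mapsto rx$. It would then be the identity almost everywhere for that measure, an event of probability zero. Hence almost surely some $\Psi$ gives a nonzero derivative. A convex function takes at most twice any value at which its derivative is nonzero. Conditioning on the noise orthogonal to $\Psi'$ therefore excludes atoms.

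Thus the limit also has a density of the form (\ref{dens}). The concave functions $G$ converge on the interior of its support, so their derivatives converge almost everywhere there. Scheff\'e's lemma gives (\ref{scal}).

\medskip
\emph{Fractional Brownian motion.} Let $T\to\infty$ and $N\to\infty$, and put $\Xi(u)=R^{1/2}T^{-2/3}\phi_R(Tu)$. By (\ref{cum}), the joint cumulants of $\Xi$ of order $n\ge3$ are $O(N^{1-n/2})$ and tend to zero.

Put $C_t(x)=\E[\phi(t,x)\phi(t,0)]$, and let $w(z)=\int W(y)W(y+z)\,dy$, which is bounded and continuous. Then $\Var\phi_R(t)=R^{-1}\int w(x/R)\,C_t(x)\,dx$. Polarization and (K2) give $C_t(x)=\Var h(t,x)-|x|$. By (K4), with domination from (\ref{clus}),
\begin{equation}\label{sigma}
\Var\Xi(u)\to\sigma_*^2\|W\|_2^2\,u^{4/3},\qquad
\sigma_*^2=\int\big[\Var\mathfrak h(1,x)-|x|\big]\,dx ,
\end{equation}
and $\sigma_*>0$ by (a). Since $\Xi$ has stationary increments, its finite-dimensional distributions converge to those in (\ref{fbm}).

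Applying (\ref{cum}) at an arbitrary time $t>0$ gives $\E\phi_R(t)^6\le CR^{-3}\max(t^{3/2},t^4)$. Therefore $\E|\Xi(u)-\Xi(u')|^6\le C|u-u'|^{3/2}$ on $[0,1]$. Kolmogorov's criterion gives tightness, and (\ref{fbm}) follows.

Conversely, suppose that $N$ stays bounded along a subsequence. By (a) and (\ref{cum}), $\phi_R(T)/\sigma$ then has a subsequential limit of variance one and positive skewness. The convergence of types theorem rules out a nondegenerate Gaussian limit under any affine normalization. \hfill$\square$

\medskip
In summary, for the stationary KPZ equation the lowest-order Gaussian of \cite{HP} is the first term of an expansion whose small parameter is $N^{-1/2}$. It becomes exact precisely when the window is much wider than $T^{2/3}$. In that regime the interaction turns the ordinary Brownian motion of the free field into a persistent fBM. With roughness and dynamical exponents $\chi$ and $z$, the index is $(\chi+\frac12)/z$ in both examples, namely $1/2$ and $2/3$, rather than the one-point value $\chi/z$. For narrower windows the scaling form holds for the density itself, but the scaling function is skewed at every finite value of $R/T^{2/3}$.

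Finally, the Proposition involves neither the spatial dimension nor the covariance of the noise. It applies to any convex functional of a Gaussian field, and so to KPZ heights with regularized colored noise in any dimension. The exponents and rates in the Theorem rely on (K2)--(K4), and we have proved them only for white noise in one dimension.

\end{document}
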